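\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that the Marques--Lengyel conjecture\\ fails for infinitely many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The \textit{Tribonacci sequence} $T:\Z\to\Z$ starts with $T(0)=0$ and $T(1)=T(2)=1$, and obeys the recurrence with characteristic polynomial
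$$
P(X)=X^3-X^2-X-1.
$$
This polynomial has discriminant $-44$. We name its roots $\lambda_1,\lambda_2,\lambda_3$, with $\lambda_1=1.839\ldots$ real. Running the recurrence backwards gives
$$
T(-1)=0,\qquad T(-2)=1,\qquad T(-3)=-1,
$$
and shows that $T$ vanishes on $\calZ_T:=\{0,-1,-4,-17\}$.

Write $\nu_p$ for the $p$-adic valuation. Marques and Lengyel~\cite{ML} computed $\nu_2(T(n))$ and predicted a similar answer for every prime. Bilu, Luca, Nieuwveld, Ouaknine and Worrell~\cite{BLNOW} put the prediction in the following form.

\begin{conjecture}[Marques, Lengyel]
\label{conj}
Given a prime $p$, one can choose $Q\ge1$ so that each residue class $i\pmod Q$ is of one of two types.
\begin{enumerate}
\item[(C)] Apart from finitely many $n$, the function $\nu_p(T(n))$ is constant on the class.
\item[(L)] Apart from finitely many $n$, it equals $\kappa_i+\mu_i\nu_p(n-a_i)$ on the class, where $a_i,\kappa_i,\mu_i$ are integers, $\mu_i>0$ and $\nu_p(a_i-i)\ge\nu_p(Q)$.
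\end{enumerate}
\end{conjecture}

They refuted it for infinitely many primes by means of \cite[Theorem~1.5]{BLNOW}. Our purpose is to prove that theorem by a few lines of arithmetic in a finite ring. We obtain it for the same primes, with both lower bounds increased by~$1$.

\begin{theorem}
\label{thmain}
Let $\calS$ be the set of primes $p\equiv2\pmod3$ modulo which $P$ has three distinct roots. Then $\calS$ is infinite, of density $1/12$ among the primes, and the following holds for all $p\in\calS$ and $n\in\Z$.
\begin{enumerate}
\item If $n\equiv1/3\pmod{p-1}$, then $\nu_p(T(n))\ge\nu_p(n-1/3)+1$.
\item If $n\equiv-5/3\pmod{p-1}$, then $\nu_p(T(n))\ge\nu_p(n+5/3)+1$.
\end{enumerate}
\end{theorem}

Equality can occur: $47$ and $53$ belong to $\calS$, while $T(-15)=-47$ and $T(-19)=3\cdot53$.

The proof in~\cite{BLNOW} first shows that Binet's formula for $T$ vanishes at $1/3$ for some choice of the cube roots $\lambda_i^{1/3}$. It then locates that choice in $\Z_p$ by excluding the others, interpolates $T$ with the $p$-adic exponential and logarithm, and applies an estimate for analytic functions. Antony and Barman~\cite{AB} follow the same route for other recurrences. Bacik's general results on rational zeros~\cite{Ba} also use interpolation.

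We replace all these steps by the identity
\begin{equation}
\label{eid}
2X^4-(X+1)^3=(2X+1)P(X).
\end{equation}
It says that $1+\lambda^{-1}$ is a cube root of $2\lambda$ whenever $P(\lambda)=0$. So, up to the factor $2^{-1/3}$, the ``values'' of $T$ at $1/3$ and $-5/3$ are just
\begin{equation}
\label{ezero}
T(0)+T(-1)=0\qquad\text{and}\qquad T(-2)+T(-3)=0.
\end{equation}
That $2\lambda$ is a cube was proved by Kla\v{s}ka and Skula~\cite{KS}, who used it to study the periods of $T$. The related fact that $\lambda_1/\lambda_2$ is a cube in the splitting field appears in \cite[Proposition~5.1]{TRZ}. Our contribution is the reduction of Theorem~\ref{thmain} to~\eqref{ezero}.

The same argument triples the density of the counterexamples.

\begin{corollary}
\label{cor}
Conjecture~\ref{conj} fails for all primes $p\equiv5,14,20,23,26\pmod{33}$. These primes have density $1/4$ and include those in $\calS$.
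\end{corollary}

The other principal result of~\cite{BLNOW} is a test for individual primes, and~\eqref{eid} shortens its proof as well. The test also covers the \textit{rational form} of Conjecture~\ref{conj}, in which $a_i\in\Q$ is allowed. Set $\calQ_T:=\calZ_T\cup\{1/3,-5/3\}$. For $p\ne2,3,11$, let $N$ be the least positive integer such that $P$ divides $X^N-1$ modulo~$p$. Then $p\nmid N$, and $N$ is a period of $T$ modulo~$p$. Call an integer $\ell$ \textit{simple} if $p\mid T(\ell)$ and $p^2\nmid T(\ell+N)-T(\ell)$, and in that case put
$$
u_\ell:=\ell-\frac{N\,T(\ell)}{T(\ell+N)-T(\ell)}\in\Z_p .
$$

\begin{theorem}[cf.\ {\cite[Theorems~8.1--8.3]{BLNOW}}]
\label{thtest}
Let $p\ne2,3,11$ be a prime.
\begin{enumerate}
\item If, for some simple $\ell$, no element of $\calZ_T$ is congruent to $u_\ell$ modulo $p$, then Conjecture~\ref{conj} fails for $p$.
\item If every $\ell\in\{0,\ldots,N-1\}$ with $p\mid T(\ell)$ is simple and is congruent modulo $N$ to an element of $\calZ_T$, then Conjecture~\ref{conj} holds for $p$.
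\end{enumerate}
With $\calQ_T$ in place of $\calZ_T$, both statements are true for the rational form.
\end{theorem}

We do not repeat the machine runs of this test made in~\cite{BLNOW}, nor the calculation for $p=3$ given there. The prime $11$ is treated in~\cite{BLP}.

\paragraph{Plan of the article}
Section~\ref{smain} contains the entire proof of Theorem~\ref{thmain}. Its only outside input is the Chebotarev Density Theorem, which is needed just for the number $1/12$. Corollary~\ref{cor} is deduced in Section~\ref{scor}. Sections~\ref{srat} and~\ref{stest} serve only for Theorem~\ref{thtest}.

\paragraph{A convention}
For $m\in\Z$ prime to $3$, the notation $n\equiv m/3\pmod M$ stands for $3n\equiv m\pmod M$. In particular, it implies $3\nmid M$.

\section{Proof of Theorem~\ref{thmain}}
\label{smain}

\subsection{The inequalities}

Let $R=\Z[X]/(P)$ and let $x$ be the class of $X$. It is a unit, with inverse $x^2-x-1$. Let $L:R\to\Z$ be the linear map with $L(1)=0$ and $L(x)=L(x^2)=1$. Then
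$$
L(x^n)=T(n)\qquad(n\in\Z),
$$
since both sides have the same recurrence and the same initial values. By~\eqref{eid}, the element $\theta:=1+x^{-1}$ satisfies
\begin{equation}
\label{ecube}
\theta^3=2x.
\end{equation}

\begin{proposition}
\label{pkey}
Let $p$ be an odd prime, and $q$ a power of $p$ such that $P$ divides $X^q-X$ modulo $p$. If $k\ge0$ and $3n\equiv1\pmod{(q-1)p^k}$, then $p^{k+1}$ divides both $T(n)$ and $T(n-2)$.
\end{proposition}

\begin{proof}
We compute in $R/p^{k+1}R$, where $2$ and $x$ are units, and hence so is $\theta$. Modulo $p$ we have $\theta^q\equiv1+x^{-q}\equiv\theta$, so $\theta^{q-1}\equiv1$. By the binomial theorem, $y\equiv1\pmod{p^j}$ implies $y^p\equiv1\pmod{p^{j+1}}$ for $j\ge1$. Therefore $\theta^{(q-1)p^k}\equiv1\pmod{p^{k+1}}$, and
$$
2^nx^n\equiv\theta^{3n}\equiv\theta=1+x^{-1}\pmod{p^{k+1}}.
$$
Apply $L$ to this congruence and to its product with $x^{-2}$. Modulo $p^{k+1}$ we get
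$$
2^nT(n)\equiv T(0)+T(-1)=0,\qquad 2^nT(n-2)\equiv T(-2)+T(-3)=0.\qedhere
$$
\end{proof}

Let $p\in\calS$. Then $p$ is odd, because $P\equiv(X+1)^3\pmod2$, and $P$ divides $X^p-X$ modulo $p$. Take $q=p$ and $k=\nu_p(3n-1)=\nu_p(n-1/3)$ in the proposition. This gives the first inequality of the theorem. Replacing $n$ by $n+2$ gives the second.

\subsection{The primes}

The splitting field $\K$ of $P$ has Galois group $S_3$, and its only quadratic subfield is $\Q(\sqrt{-11})$. Hence $\K(\sqrt{-3})$ has degree $12$. Up to finitely many exceptions, $\calS$ consists of the primes that split completely in $\K$ but not in $\K(\sqrt{-3})$. By Chebotarev's theorem, the primes that split completely in a Galois extension of $\Q$ of degree $d$ have density $1/d$. So $\calS$ has density $1/6-1/12=1/12$, and Theorem~\ref{thmain} is proved.\qed

\begin{remark}
\label{reuclid}
Euclid's argument is enough to show that $\calS$ is infinite. Note first that if $-44$ is a non-zero square modulo $p$, then Frobenius is an even permutation of the roots of $P$. So $P$ either has three distinct roots in $\F_p$ or is irreducible.

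The numbers $\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$, $\lambda_3-\lambda_1$ are the roots of $X^3-4X-\delta$, where $\delta^2=-44$. Hence
$$
G(t):=\prod_{i\ne j}(t-\lambda_i+\lambda_j)=(t^3-4t)^2+44 .
$$
Given finitely many primes of $\calS$, choose a common multiple $t\equiv1\pmod{22}$ of them. The positive integer $G(t)$ is $2$ modulo $3$, so it has a prime divisor $p\equiv2\pmod3$. Since $G(t)\equiv53\pmod{22}$, we have $p\nmid44$, and therefore $p\nmid t$. Modulo $p$, the number $-44$ is a non-zero square and $t$ is a difference of two roots of $P$. If $P$ were irreducible modulo $p$, this difference would have trace $0$, forcing $p\mid3t$. Thus $p$ is a new element of $\calS$.
\end{remark}

\section{Proof of Corollary~\ref{cor}}
\label{scor}

Call $a\in\Z_p$ a \textit{$p$-adic zero} of $T$ if there are distinct integers $n_k$ with $n_k\to a$ and $T(n_k)\to0$ in $\Z_p$. The next observation comes from~\cite{BLNOW}.

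\begin{lemma}
\label{lzero}
If Conjecture~\ref{conj} holds for $p$, then every $p$-adic zero of $T$ lies in $\Z$. If the rational form holds, then every such zero lies in $\Q$.
\end{lemma}

\begin{proof}
Pass to a subsequence of $(n_k)$ lying in one class $i\pmod Q$. As $\nu_p(T(n_k))\to\infty$, this class is of type (L) and $n_k\to a_i$. Hence $a=a_i$.
\end{proof}

By quadratic reciprocity, the primes in Corollary~\ref{cor} are the odd primes $p\equiv2\pmod3$ modulo which $-44$ is a non-zero square. They include $\calS$ and fill $5$ of the $20$ reduced classes modulo $33$. For such $p$, the polynomial $P$ has three distinct roots in $\F_p$ or is irreducible (Remark~\ref{reuclid}). Either way it divides $X^q-X$ with $q=p^3$. Since $q\equiv2\pmod3$, we can choose distinct integers $n_k\equiv1/3\pmod{(q-1)p^k}$. Proposition~\ref{pkey} shows that $1/3$ is a $p$-adic zero, and Lemma~\ref{lzero} applies.\qed

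\section{Rational zeros}
\label{srat}

Put $c_i=\lambda_i/P'(\lambda_i)$ and $\theta_i=1+\lambda_i^{-1}$. Binet's formula reads $T(n)=\sum c_i\lambda_i^n$, and we have $c_1c_2c_3=1/44$ and $\theta_1\theta_2\theta_3=2$. Extend $L$ to $R\otimes\Q$ and define
$$
U(m):=L(\theta^m)=\sum_{i=1}^3c_i\theta_i^m\in\Q\qquad(m\in\Z).
$$
By~\eqref{ecube}, we have $U(3n)=2^nT(n)$ and $U(3n+1)=2^n(T(n)+T(n-1))$. So $U$ vanishes at the six points of $3\calQ_T$. In fact, $2^{n-1}U(1-n)$ is Berstel's classical sequence, with zeros $0,1,4,6,13,52$.

We need two published results.
\begin{itemize}
\item Beukers~\cite{Be} proved that a non-degenerate ternary recurrence sequence of rational numbers has at most six zeros. Here non-degenerate means that no ratio of two characteristic roots is a root of unity. This holds for $U$, because each $(\theta_i/\theta_j)^3$ with $i\ne j$ is conjugate to $\lambda_1/\lambda_2$, and $|\lambda_1/\lambda_2|>1$. So the zero set of $U$ is exactly $3\calQ_T$.
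\item The fundamental unit $\varepsilon>1$ of a complex cubic field of discriminant $\Delta$ satisfies Artin's inequality $|\Delta|<4\varepsilon^3+24$, see~\cite{Ar}. The field $\Q(\lambda_1)$ has discriminant $-44$, and $4\lambda_1^{3/2}+24<44$. So its fundamental unit is $\lambda_1$.
\end{itemize}

The following classification is stated in \cite[Theorem~2.2]{BLNOW} and proved in~\cite{TRZ}. We keep the overall plan of those authors, but arrive at a sequence whose zeros are already known.

\begin{theorem}
\label{thrat}
Let $r\in\Q$, and let $d$ be a positive integer with $dr\in\Z$. If algebraic numbers $y_i$ satisfy $y_i^d=\lambda_i^{dr}$ and $\sum c_iy_i=0$, then $r\in\calQ_T$.
\end{theorem}

\begin{proof}
Set $z=c_2y_2/(c_1y_1)$, so that $1+z=-c_3y_3/(c_1y_1)$. Any $\sigma\in\Gal(\overline\Q/\K)$ multiplies each $y_i$ by a root of unity. Hence $|\sigma z|=|z|$ and $|1+\sigma z|=|1+z|$, which gives $\sigma z\in\{z,\bar z\}$. Thus either $z\in\K$, or $z$ and $\bar z$ are its two conjugates over $\K$. In both cases $\K$ contains
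$$
z\bar z=c_2c_3c_1^{-2}\lambda_1^{-3r}.
$$
So the positive real unit $\lambda_1^{3r}$ lies in $\K\cap\mathbb R=\Q(\lambda_1)$, and $m:=3r$ is an integer.

By~\eqref{ecube}, we now have $y_i=2^{-m/3}\xi_i\theta_i^m$ with roots of unity $\xi_i$. Thus $\sum\xi_i\gamma_i=0$, where $\gamma_i:=c_i\theta_i^m$. A $3$-cycle in $\Gal(\K/\Q)$ is a commutator, so it extends to an automorphism of $\overline\Q$ that fixes all roots of unity. It follows that $\sum_i\xi_i\gamma_{i+j}=0$ for every $j$, with indices modulo $3$. The determinant of this system vanishes, which means
$$
e_1(e_1^2-3e_2)=0,
$$
where $e_1,e_2\in\Q$ are the first two elementary symmetric functions of the $\gamma_i$.

If $e_1^2=3e_2$, then $\prod(X-\gamma_i)=(X-a)^3-b$ with $a,b\in\Q$. Its discriminant $-27b^2$ is $-44$ times a rational square, so $b=0$. Then $2^m/44=\gamma_1\gamma_2\gamma_3=a^3$, which is impossible. Hence $U(m)=e_1=0$, and $r\in\calQ_T$.
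\end{proof}

\section{Proof of Theorem~\ref{thtest}}
\label{stest}

Fix $p\ne2,3,11$. We begin with Skolem's method in its binomial form.

\begin{lemma}
\label{llift}
For each simple $\ell$ there is $\alpha_\ell\in\Z_p$ with $\alpha_\ell\equiv u_\ell\pmod p$ and
$$
\nu_p(T(n))=1+\nu_p(n-\alpha_\ell)\qquad\text{for all }n\equiv\ell\pmod N.
$$
\end{lemma}

\begin{proof}
Write $x^N=1+py$ with $y\in R$. Put $F(z)=T(\ell+Nz)/p\in\Z$ for $z\in\Z$, and $D=F(1)-F(0)=L(x^\ell y)$, so that $p\nmid D$. Let $h\ge1$ and $j=\nu_p(h)$. For $i\ge2$, the valuation of $\binom hip^i$ is at least $j+i-\nu_p(i)\ge j+2$. Hence $x^{Nh}\equiv1+hpy\pmod{p^{j+2}}$, and
$$
F(z+h)-F(z)\equiv hL(x^{\ell+Nz}y)\equiv hD\pmod{p^{j+1}}.
$$
So $F$ preserves $p$-adic distances, and permutes the residues modulo each $p^k$. Its unique zeros modulo $p^k$ converge to some $b\in\Z_p$, with $\nu_p(F(z))=\nu_p(z-b)$ and $b\equiv-F(0)/D\pmod p$. Take $\alpha_\ell=\ell+Nb$.
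\end{proof}

Below we view the $\lambda_i$ in a finite extension of $\Q_p$. Whenever integers $n_k$ are given, compactness lets us assume that $\lambda_i^{n_k}$ tends to a limit $y_i$. Then $T(n_k)\to\sum c_iy_i$. We also use that $\lambda_i^{Nh}\to1$ as $\nu_p(h)\to\infty$.

\paragraph{The first statement}
By Lemma~\ref{llift}, $\alpha_\ell$ is a $p$-adic zero, given by some sequence $(n_k)$. If the rational form holds, then $\alpha_\ell=A/B$ with $A\in\Z$ and $B\ge1$, by Lemma~\ref{lzero}. Since $Bn_k-A\to0$, we get $y_i^{NB}=\lambda_i^{NA}$. So the $y_i$ are algebraic, and Theorem~\ref{thrat} gives $\alpha_\ell\in\calQ_T$. If Conjecture~\ref{conj} itself holds, then $\alpha_\ell\in\calQ_T\cap\Z=\calZ_T$. As $\alpha_\ell\equiv u_\ell\pmod p$, the statement follows in both forms.

\paragraph{The second statement}
Take $Q=N$. The classes with $p\nmid T(\ell)$ are of type (C). By Lemma~\ref{llift}, it remains to show that $\alpha_\ell=a$ whenever $\ell$ is simple and $\ell\equiv a\pmod N$ with $a\in\calQ_T$. For $a\in\calZ_T$, put $n=a$ in that lemma.

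Now let $a=m/3$ with $m\in\{1,-5\}$, and choose $n_k\equiv a\pmod{Np^k}$. Then $y_i^3=\lambda_i^m$ and $y_1y_2y_3=1$. Hence $y_i=t\omega_i\theta_i^m$, where $t^3=2^{-m}$ and the $\omega_i$ are cube roots of unity with product $1$. They are therefore all equal or all distinct. With $\gamma_i=c_i\theta_i^m$, we have $\sum\gamma_i=U(m)=0$ and $T(n_k)\to t\sum\omega_i\gamma_i$.

Suppose the $\omega_i$ are distinct. Since $22c_i=5\lambda_i^2-3\lambda_i-4$, we find
$$
\Bigl(\sum\omega_i\gamma_i\Bigr)\Bigl(\sum\omega_i^{-1}\gamma_i\Bigr)=\frac32\sum\gamma_i^2=\frac3{44}L\bigl((5x^2-3x-4)\theta^{2m}\bigr).
$$
This equals $6/11$ for $m=1$ and $-9/176$ for $m=-5$. Both factors on the left are $p$-integral, so they are units, contradicting $p\mid T(n_k)$. Thus the $\omega_i$ are equal, $T(n_k)\to0$, and $\alpha_\ell=a$.\qed

\end{document}
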